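\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{qst}{Question}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathsf{V}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sign}

\begin{document}

\title[Minkowski's inequality on positively curved surfaces]
{Minkowski's Quadratic Inequality on\\ Positively Curved Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minkowski's quadratic inequality for convex bodies in $\mathbb{R}^3$ amounts
to a sharp Poincar\'e inequality for balanced geodesic nets in the unit
sphere. We prove that the same inequality holds for every stationary
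one-dimensional varifold in every closed surface of curvature at least one,
where no convex body is available. The theorems of Minkowski, of Toponogov on
simple closed geodesics, and of Lichnerowicz for surfaces are special cases.
We also characterize the extremals for smooth varifolds and for all finite
nets. For nets, equality can occur on surfaces that are not round, and it
arises from exactly two mechanisms. The proofs are based on a maximum
principle that does not depend on ellipticity constants.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History of the problem}

In 1903, Minkowski \cite{Min03} proved that the mixed volumes of convex bodies
$L_1,L_2,M$ in $\mathbb{R}^3$ satisfy
\begin{equation}
\label{eq:mink}
 \V(L_1,L_2,M)^2\ge \V(L_1,L_1,M)\,\V(L_2,L_2,M).
\end{equation}
Hilbert \cite{Hil12} recognized that for smooth $M$ this is a statement about
the spectrum of an elliptic operator on the sphere. Shenfeld and van Handel
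\cite{SvH22} extended this viewpoint to arbitrary bodies, and used it to
determine the extremals of \eqref{eq:mink}. The extremals of the more general
Alexandrov-Fenchel inequality were then found for polytopes in \cite{SvH23},
and very recently for all bodies by Xiong and Zou \cite{XZ26}. The present
paper is concerned with a different question raised by the spectral
formulation: what property of the sphere makes the inequality true?

Let $M$ be a polytope. The outer unit normals along an edge of $M$ form a
geodesic arc $e\subset S^2$, to which we assign as its weight $w_e$ the length
of that edge. These arcs form a net that is \emph{balanced}: at each vertex,
the weighted sum of the outgoing unit tangent vectors is zero. In terms of
support functions,
\[
 6\,\V(L_1,L_2,M)=\sum_e w_e\int_e\{h_{L_1}h_{L_2}-h_{L_1}'h_{L_2}'\},
\]
cf.\ \cite[section 5.2]{SvH22}, and \eqref{eq:mink} becomes the Poincar\'e
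inequality
\begin{equation}
\label{eq:poinc}
 \sum_e w_e\int_e (f')^2\ge\sum_e w_e\int_e f^2
 \qquad\text{whenever}\qquad \sum_e w_e\int_e f=0.
\end{equation}

Nothing in \eqref{eq:poinc} refers to convexity, and the statement makes sense
on any Riemannian surface. Two classical theorems on surfaces of Gauss
curvature $K\ge1$ have precisely this form.

\begin{example}
Toponogov \cite{Top59} proved that a simple closed geodesic has length at most
$2\pi$. By Wirtinger's inequality, this is \eqref{eq:poinc} for a single
simple closed geodesic.
\end{example}

\begin{example}
Lichnerowicz \cite{Lic58} proved that $\int|\nabla f|^2\ge2\int f^2$ if
$\int f=0$. This is \eqref{eq:poinc} with the net replaced by the uniform
superposition of all geodesics.
\end{example}

\begin{qst}
Does \eqref{eq:poinc} hold for every balanced net, discrete or diffuse, in
every closed surface with $K\ge 1$? If so, when is equality attained?
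\end{qst}

\subsection{Setting and results}

Throughout this paper, $(X,g)$ is a smooth closed connected Riemannian surface
with Gauss curvature $K\ge1$. A \emph{stationary varifold} in $X$ is a nonzero
finite Borel measure $V$ on the bundle of unit tangent vectors $(x,\xi)$ such
that
\begin{equation}
\label{eq:stat}
 \int\langle\nabla_\xi Z,\xi\rangle\,dV=0
 \quad\text{for every smooth vector field }Z.
\end{equation}
We denote by $\mu$ the projection of $V$ on $X$. The role of mixed volume is
played by
\[
 \E(f,h):=\int\{fh-\partial_\xi f\,\partial_\xi h\}\,dV.
\]
Our first result is that $\E$ always satisfies Minkowski's inequality. This
answers the first part of the above question with no regularity assumption on
$V$.

We answer the second part in the two settings that correspond to smooth bodies
and to polytopes. For smooth varifolds, a nontrivial equality case forces $X$
to be the unit sphere, as it does in the theorems of Toponogov and of
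Lichnerowicz and Obata. For nets this rigidity fails, and we describe all the
ways in which it does.

Two problems are left open. We do not determine the extremals for varifolds
that are neither smooth nor finite; for the varifolds of convex bodies on the
round sphere this is done in \cite{SvH22}. Moreover, our method is
two-dimensional. The inequality is false for nets in $S^3$, which contains
disjoint great circles. Its natural analogue in higher dimension is Yau's
conjecture \cite[Problem 100]{Yau82} that a closed embedded minimal
hypersurface of $S^{n+1}$ has first eigenvalue $n$, for which Choi and Wang
\cite{CW83} proved the lower bound $n/2$. We do not prove this conjecture for
any $n\ge2$.

\subsection{Some key ideas}

The standard proofs of \eqref{eq:mink} use the body $M$ itself: they apply the
Brunn-Minkowski inequality to it, solve a boundary value problem in it, or use
its support function as a positive weight. On a general surface, a varifold
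need not come from a body or from a support function. We work instead with the
eigenfunction $f$ alone, through the quantity
\[
 P=|\nabla f|^2+f^2.
\]
At a critical point of $P$ where $\nabla f\ne0$, one row of the $2\times2$
matrix $\nabla^2f+fg$ vanishes. An elliptic equation then forces the entire
matrix to vanish. Consequently the derivatives of the coefficients, over which
we have no control, do not affect the maximum principle for $P$. The resulting
eigenvalue bound is independent of the coefficients, and passes to arbitrary
varifolds once we show that these can be smoothed without losing stationarity.

The extremals for nets cannot be obtained by smoothing. Here we extend $f$ to
the cells of the net and study the set where $P$ is maximal. The Kirchhoff
condition and Toponogov's comparison theorem force this set to spread across
vertices and cells, except at certain convex corners. The Poincar\'e-Hopf
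theorem shows that each of its components has zero or two such corners. These
two alternatives produce the two types of extremals.

\subsection{Organization of this paper}

Section \ref{sec:main} states the results, and section \ref{sec:pre} collects
the facts that are needed in the proofs. Section \ref{sec:smooth} treats
smooth varifolds. The inequality is proved in general in section
\ref{sec:approx}. Sections \ref{sec:local} and \ref{sec:nets} contain the
local and the global analysis of the extremals for nets.

\section{The inequality and its extremals}
\label{sec:main}

\subsection{Main results}

\begin{thm}[\textbf{The inequality}]
\label{thm:main}
Let $V$ be any stationary varifold in a closed connected surface $X$ with
$K\ge1$. Then
\begin{equation}
\label{eq:main}
 \int(\partial_\xi f)^2\,dV\ge\int f^2\,d\mu
 \quad\text{for all }f\in C^1(X)\text{ with }\int f\,d\mu=0.
\end{equation}
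Consequently, for all $f,h\in C^1(X)$ with $\E(h,h)>0$,
\begin{equation}
\label{eq:rcs}
 \E(f,h)^2\ge\E(f,f)\,\E(h,h).
\end{equation}
\end{thm}

The constant is optimal: on the unit sphere, applying \eqref{eq:stat} to
$Z=\varphi\nabla\ell$ shows that $\E(\ell,\varphi)=0$ for every linear
function $\ell$, every smooth $\varphi$, and every $V$.

We call $V$ \emph{smooth} if there is a smooth positive definite symmetric
$2$-tensor $S$ such that $\int T(\xi,\xi)\,dV=\int_X\langle S,T\rangle$ for all
continuous symmetric $2$-tensors $T$. Then $\mu$ has density $\Tr S$, and
\eqref{eq:stat} says that $\dv S=0$.

A \emph{net} is a nonempty finite graph $\Gamma$ embedded in $X$, whose edges
are geodesic segments with weights $w_e>0$, and whose vertices have degree at
least three and are balanced. Loops and multiple edges are allowed. Weighted
arclength on a net defines a stationary varifold. (Vertices of degree two can
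be erased, so the only case excluded by the degree condition is Toponogov's
case of a simple closed geodesic.)

In both settings Theorem \ref{thm:main} extends by density to the natural
domain of $\E$. This is $H^1(X)$ for a smooth varifold, and the space of
continuous functions on $\Gamma$ that are $H^1$ on each edge for a net. Let
$\ker\E$ be the space of $f$ in this domain with $\E(f,\cdot\,)=0$. By Lemma
\ref{lem:hyper} below, equality holds in \eqref{eq:main} if and only if
$f\in\ker\E$, and in \eqref{eq:rcs} if and only if $f-ah\in\ker\E$ for some
$a\in\mathbb{R}$.

\begin{thm}[\textbf{Extremals: smooth case}]
\label{thm:smooth}
Let $V$ be smooth. If $X$ is the unit sphere, then $\ker\E$ consists of the
linear functions. Otherwise $\ker\E=\{0\}$.
\end{thm}

To state the result for nets we need some terminology. A \emph{corner} of
$\Gamma$ is the sector between two consecutive edges at a vertex. A
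\emph{cell} is the completion of a component of $X\setminus\Gamma$ in its
intrinsic metric; we will see that it is a closed disc. A cell is \emph{round}
if $K\equiv1$ on it.

\begin{defn}
\label{defn:spindle}
Suppose that deleting the interiors of at most two cells from $X$ leaves a
surface $X_0$, possibly with boundary, all of whose cells are round. If
$F\in C^2(X_0)$ satisfies $\nabla^2F+Fg=0$, we call $F|_\Gamma$ a
\emph{spindle function}. The zero function is always counted as a spindle
function.
\end{defn}

\begin{defn}
\label{defn:hinge}
A \emph{hinge} is a closed disc $Y$, obtained by gluing distinct round cells
along some of the edges of $\Gamma$, with the following properties.
\begin{enumerate}[a.]
\item No edge of $\Gamma$ occurs twice in $\partial Y$.
\item At two boundary vertices $p,q$, called the \emph{tips}, the angle of $Y$
is less than $\pi$.
\item At every other boundary vertex, $Y$ covers all the corners but one.
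\end{enumerate}
Develop $Y$ into $S^2\subset\mathbb{R}^3$ by a local isometry, and identify
points and tangent vectors with their images. Let $a_p$ be the weighted sum of
the outgoing unit tangent vectors of the edges of $Y$ at $p$, boundary edges
included. The \emph{hinge function} of $Y$ equals
$x\mapsto\langle p\times a_p,x\rangle$ on the edges of $Y$, and vanishes on
all other edges of $\Gamma$.
\end{defn}

Thus a hinge is a piece of a spherical net that is attached to the rest of
$\Gamma$ only at its tips.

\begin{thm}[\textbf{Extremals: nets}]
\label{thm:nets}
Let $\Gamma$ be a net. Then $f\in\ker\E$ if and only if $f$ is the sum of a
spindle function and a linear combination of hinge functions.
\end{thm}

In particular, $\ker\E=\{0\}$ if no cell is round. This is the case for every
net if $g$ is real analytic and $K\not\equiv1$.

\subsection{Examples and prior work}

\begin{example}
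Let $\gamma$ be a closed geodesic of length $L$, with any number of
self-intersections. Theorem \ref{thm:main} shows that
$\int_0^L((f\circ\gamma)')^2\ge\int_0^L(f\circ\gamma)^2$ for all $f\in C^1(X)$
with $\int_0^Lf\circ\gamma=0$. However large $L$ may be, the self-intersections
of $\gamma$ restore the spectral gap of a great circle.
\end{example}

\begin{example}[Spindles]
Let $0<\alpha<1$ be rational. The metric $dt^2+\alpha^2\cos^2t\,d\theta^2$,
where $|t|<\frac\pi2$ and $\theta\in\mathbb{R}/2\pi\mathbb{Z}$, has curvature
one and two conical points. Round these off to obtain a smooth surface with
$K\ge1$. A geodesic that meets the equator at a small positive angle stays in
the unmodified band and closes up after winding around it at least twice. Its
image is a net, and $\sin t$ is a spindle function. Thus equality is attained
in \eqref{eq:main} on a surface that is not round.
\end{example}

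\begin{example}[Hinges]
If $M\subset\mathbb{R}^3$ is a planar polygon, its net consists of meridians
that join two antipodal points of $S^2$. Every cell is then a hinge. The hinge
functions account for the additional extremals of \eqref{eq:mink} that appear
when $M$ has empty interior, cf.\ \cite[section 8]{SvH22}.
\end{example}

On the round sphere, Theorems \ref{thm:main} and \ref{thm:smooth} are due in
essence to Minkowski and Hilbert, and the extremals for polytopes are contained
in \cite[section 7.6]{Sch14} and \cite{SvH22}. The closest earlier result
beyond the round sphere that we know of is due to Bobenko and Izmestiev
\cite{BI08}, who proved an Alexandrov-Fenchel inequality for generalized
polyhedra over spherical surfaces with conical points. Their polyhedra are
defined by support numbers, which are absent in our setting.

The function $P$ has a long history in eigenvalue estimates, cf.\ \cite{LY80},
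and the maximum principle for gradients of solutions of planar elliptic
equations goes back to Bernstein and Rad\'o, cf.\ \cite[chapter 12]{GT01}. On
the round sphere, Proposition \ref{prop:max} below is a theorem of Alexandrov,
cf.\ \cite{HNY03}, and a maximum principle for $P$ was used to prove it by
Guan, Wang, and Zhang \cite{GWZ16}, following Pogorelov. What we use here is
that curvature enters this argument with a favorable sign. Rescaling the
metric then turns a uniqueness theorem into an eigenvalue bound. Even on the
round sphere, this gives a proof of \eqref{eq:mink} that needs neither the
Brunn-Minkowski inequality nor Hilbert's continuity method.

\section{Preliminaries}
\label{sec:pre}

\subsection{Hyperbolic forms}

The following lemma is standard.

\begin{lem}
\label{lem:hyper}
Suppose that \eqref{eq:main} holds on a space of functions that contains the
constants. Then so does \eqref{eq:rcs}. Equality holds in \eqref{eq:main} if
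and only if $f\in\ker\E$, and in \eqref{eq:rcs} if and only if
$f-ah\in\ker\E$ for some $a\in\mathbb{R}$.
\end{lem}

\begin{proof}
By assumption, $\E$ is negative semidefinite on functions of mean zero. If
such a function has $\E(f,f)=0$, it is $\E$-orthogonal to all functions of
mean zero by Cauchy-Schwarz, and also to the constants. Thus $f\in\ker\E$.

If $\E(h,h)>0$, then $\int h\,d\mu\ne0$. Choosing $a$ so that $f-ah$ has mean
zero gives
\[
 0\ge\E(f-ah,f-ah)\ge\E(f,f)-\frac{\E(f,h)^2}{\E(h,h)}.
\]
This proves \eqref{eq:rcs}, and shows that equality implies $f-ah\in\ker\E$.
Both converse implications are immediate.
\end{proof}

\subsection{Comparison geometry}

We use two local consequences of $K\ge1$, cf.\ \cite{CE75}. First, if
$r=d(p,\cdot\,)$, then Hessian comparison gives
\begin{equation}
\label{eq:hess}
 \nabla^2\cos r+(\cos r)\,g\ge0\quad\text{near }p.
\end{equation}
Second, by Toponogov's comparison theorem, the distance between the endpoints
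of two short geodesics issuing from one point is at most the corresponding
distance for geodesics in $S^2$ with the same lengths and the same angle. We
also recall Obata's theorem \cite{Oba62}: if $f\not\equiv0$ satisfies
$\nabla^2f+fg=0$ on $X$, then $X$ is the unit sphere and $f$ is linear.

\begin{lem}
\label{lem:id}
Let $f$ be a smooth function on an open subset of $X$, and define
$A:=\nabla^2f+fg$ and $P:=|\nabla f|^2+f^2$. Then $\nabla P=2A\nabla f$ and
\[
 \tfrac12\nabla^2P=\nabla_{\nabla f}A+A^2-fA
 +(K-1)\{|\nabla f|^2g-df\otimes df\}.
\]
\end{lem}

\begin{proof}
In an orthonormal frame, $\frac12\nabla_iP=f_{ik}f_k+ff_i=A_{ik}f_k$. Thus
\[
 \tfrac12\nabla_j\nabla_iP=f_k\nabla_jA_{ik}+A_{ik}(A_{kj}-fg_{kj}).
\]
The Ricci identity reads
$\nabla_jf_{ik}-\nabla_kf_{ij}=K(g_{ij}f_k-g_{ik}f_j)$. Therefore
$\nabla_jA_{ik}=\nabla_kA_{ij}+(K-1)(g_{ij}f_k-g_{ik}f_j)$, and it remains to
substitute.
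\end{proof}

\subsection{Elliptic equations}
\label{sec:ell}

We use the strong maximum principle and Hopf's boundary point lemma for
uniformly elliptic operators with bounded coefficients
\cite[section 3.2]{GT01}. We also need regularity at convex corners
\cite[section 5.2]{Gri85}. Let $C$ be a compact surface with piecewise smooth
boundary whose angles lie in $(0,\pi)$. If $F\in H^1(C)$ solves
$\Delta F+2F=0$, with boundary values that are continuous and are smooth on
each closed side, then $F\in W^{2,s}(C)$ for some $s>2$. In particular,
$F\in C^1(C)$. Away from the corners, $F$ is smooth up to the boundary.

\section{The smooth case}
\label{sec:smooth}

The following result does not require $S$ to be divergence-free.

\begin{prop}
\label{prop:max}
Let $S$ be a smooth positive definite symmetric $2$-tensor on $X$, and let
$f\not\equiv0$ be a smooth solution of $\langle S,\nabla^2f+fg\rangle=0$. Then
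$X$ is the unit sphere and $f$ is linear.
\end{prop}

\begin{proof}
Define $A,P$ as in Lemma \ref{lem:id}, and normalize $f$ so that $\max P=1$.
We claim that if $P(p)=1$, then $P=1$ and $A=0$ in a neighborhood of $p$. As
$X$ is connected, this gives $A\equiv0$, and Obata's theorem concludes the
proof.

\textbf{Case 1}: $\nabla f(p)\ne0$. Near $p$, choose an orthonormal frame with
$e_1=\nabla f/|\nabla f|$. As $\nabla P=2A\nabla f$, both $|A_{11}|$ and
$|A_{12}|$ are bounded by a multiple of $|\nabla P|$. The equation gives
$S_{22}A_{22}=-S_{11}A_{11}-2S_{12}A_{12}$, so that
\begin{equation}
\label{eq:AP}
 |A|\le c\,|\nabla P|\quad\text{near }p.
\end{equation}
Differentiating the equation yields
$\langle S,\nabla_{\nabla f}A\rangle=-\langle\nabla_{\nabla f}S,A\rangle$.
The curvature term in Lemma \ref{lem:id} is positive semidefinite, and
therefore
\[
 \langle S,\nabla^2P\rangle\ge-c'|A|\ge-cc'|\nabla P|\quad\text{near }p.
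\]
By the strong maximum principle $P=1$ near $p$, and then $A=0$ by
\eqref{eq:AP}.

\textbf{Case 2}: $\nabla f(p)=0$. We may assume $f(p)=1$. As $P\le1$, the
function $\arccos(sf)$ is $1$-Lipschitz for $0<s<1$, and hence so is
$\arccos f$. Thus $u:=f-\cos r\ge0$ near $p$, where $r=d(p,\cdot\,)$, and
$u(p)=0$. By \eqref{eq:hess},
\[
 \langle S,\nabla^2u\rangle=
 -u\Tr S-\langle S,\nabla^2\cos r+(\cos r)\,g\rangle\le0.
\]
The strong maximum principle gives $f=\cos r$ near $p$, so $P=1$ there.
Moreover, $A\ge0$ by \eqref{eq:hess} and $\langle S,A\rangle=0$, so $A=0$.
\end{proof}

\begin{cor}
\label{cor:smooth}
Let $S$ be a smooth positive definite symmetric $2$-tensor with $\dv S=0$.
Then for all $f\in H^1(X)$,
\[
 \int_X\langle S,df\otimes df\rangle\ge
 \min_{c\in\mathbb{R}}\int_X(f-c)^2\Tr S.
\]
\end{cor}

\begin{proof}
The best constant in this inequality is the least $\lambda>0$ for which
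$\dv(S\nabla f)+\lambda f\Tr S=0$ has a smooth solution $f\not\equiv0$. As
$\dv S=0$, this equation reads
\[
 \langle S,\nabla^2f+f\lambda g\rangle=0.
\]
The metric $\lambda g$ has the same connection as $g$, and has curvature
$K/\lambda$. If $\lambda<1$, this curvature exceeds one, while Proposition
\ref{prop:max} shows that $(X,\lambda g)$ is the unit sphere. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
The elements of $\ker\E$ are the weak solutions of
$\dv(S\nabla f)+f\Tr S=0$. These are smooth, so Proposition \ref{prop:max}
applies to them. That linear functions on $S^2$ lie in $\ker\E$ was noted
after Theorem \ref{thm:main}.
\end{proof}

\section{An approximation theorem}
\label{sec:approx}

On the round sphere, a stationary varifold can be smoothed by averaging over
rotations. On a general surface, mollification destroys stationarity. The aim
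of this section is to show that the error can be corrected by a uniformly
small tensor, so that positivity can be retained.

\begin{thm}
\label{thm:approx}
For every stationary varifold $V$, there are smooth positive definite
symmetric $2$-tensors $S_\varepsilon$ with $\dv S_\varepsilon=0$ such that
\[
 \lim_{\varepsilon\to0}\int_X\langle S_\varepsilon,T\rangle
 =\int T(\xi,\xi)\,dV
\]
for every continuous symmetric $2$-tensor $T$.
\end{thm}

In this section, constants depend only on $X$, $\mu(X)$, and a fixed
mollifier. We need the following weak form of the monotonicity formula, cf.\
\cite{AA76}.

\begin{lem}
\label{lem:growth}
We have $\mu(B(x,\varepsilon))\le C\varepsilon$ for all $x\in X$ and
$\varepsilon>0$.
\end{lem}

\begin{proof}
Let $r=d(x,\cdot\,)$. Fix $r_0>0$, independent of $x$, so that $r^2$ is smooth
and $r\nabla^2r\ge\frac12(g-dr\otimes dr)$ for $r<3r_0$. We may assume
$\varepsilon<r_0$. Let $\chi$ be a smooth function that equals one on
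$[0,r_0]$ and zero on $[2r_0,\infty)$, and set
$Z=\chi(r)\nabla\sqrt{r^2+\varepsilon^2}$. Then $\langle\nabla_\xi Z,\xi\rangle$
is at least $c/\varepsilon$ for $r<\varepsilon$, is nonnegative for $r<r_0$,
and is at least $-C$ elsewhere. Now apply \eqref{eq:stat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
\textbf{Step 1}. Fix a smooth function $\eta\ge0$ on $[0,\infty)$, supported
in $[0,1)$, with $\int_{\mathbb{R}^2}\eta(|z|^2)\,dz=1$. Let
$\eta_\varepsilon(x,y):=\varepsilon^{-2}\eta(d(x,y)^2/\varepsilon^2)$. For
nearby points, let $\Pi_{xy}:T_yX\to T_xX$ be parallel transport along the
shortest geodesic. For small $\varepsilon$, define
\[
 R_\varepsilon(x):=\int\eta_\varepsilon(x,y)\,
 \Pi_{xy}\xi\otimes\Pi_{xy}\xi\,dV(y,\xi),\qquad
 \rho_\varepsilon(x):=\int\eta_\varepsilon(x,y)\,d\mu(y).
\]
Then $R_\varepsilon$ is smooth and positive semidefinite. As
$\int_X\eta_\varepsilon(\,\cdot\,,y)\to1$ uniformly in $y$, we have
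$\int_X\langle R_\varepsilon,T\rangle\to\int T(\xi,\xi)\,dV$ and
$\|\rho_\varepsilon\|_{L^1}\le C$. Moreover, Lemma \ref{lem:growth} gives
$\|\rho_\varepsilon\|_{L^\infty}\le C/\varepsilon$.

\textbf{Step 2}. The covariant derivatives of $\Pi_{xy}$ in $x$ and in $y$
vanish on the diagonal, and are therefore $O(d(x,y))$. Also,
$\nabla_x\eta_\varepsilon=-\Pi_{xy}\nabla_y\eta_\varepsilon$. Fix a unit vector
$v\in T_xX$, and let $Z(y):=\eta_\varepsilon(x,y)\Pi_{yx}v$. Then
\begin{align*}
 \langle\dv R_\varepsilon(x),v\rangle
 &=\int\langle\nabla_x\eta_\varepsilon,\Pi_{xy}\xi\rangle
   \langle\Pi_{xy}\xi,v\rangle\,dV+O(\varepsilon\rho_\varepsilon(x))\\
 &=-\int\langle\nabla_y\eta_\varepsilon,\xi\rangle
   \langle\xi,\Pi_{yx}v\rangle\,dV+O(\varepsilon\rho_\varepsilon(x))\\
 &=-\int\langle\nabla_\xi Z,\xi\rangle\,dV+O(\varepsilon\rho_\varepsilon(x)).
\end{align*}
The last integral vanishes by \eqref{eq:stat}. Consequently
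\[
 \|\dv R_\varepsilon\|_{L^3}^3\le
 C\varepsilon^3\|\rho_\varepsilon\|_{L^\infty}^2\|\rho_\varepsilon\|_{L^1}
 \le C\varepsilon.
\]

\textbf{Step 3}. Let $\nabla^sW$ be the symmetric part of the covariant
derivative of a vector field $W$. The operator $W\mapsto\dv\nabla^sW$ is
elliptic and self-adjoint. Its kernel consists of the Killing fields, to which
the divergence of any symmetric tensor is orthogonal. Thus there is a smooth
$W_\varepsilon$, orthogonal to the kernel, with
$\dv\nabla^sW_\varepsilon=\dv R_\varepsilon$. As $X$ is two-dimensional, the
Sobolev embedding theorem and the elliptic $L^3$ estimate give
\[
 \delta_\varepsilon:=\|\nabla^sW_\varepsilon\|_{L^\infty}
 \le C\|W_\varepsilon\|_{W^{2,3}}\le C\|\dv R_\varepsilon\|_{L^3}\to0.
\]
The tensors
$S_\varepsilon:=R_\varepsilon-\nabla^sW_\varepsilon
+(\delta_\varepsilon+\varepsilon)g$ have all the required properties.
\end{proof}

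\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f\in C^1(X)$. Corollary \ref{cor:smooth} states that
\[
 \int_X\langle S_\varepsilon,df\otimes df\rangle\ge
 \int_Xf^2\Tr S_\varepsilon-
 \frac{(\int_Xf\Tr S_\varepsilon)^2}{\int_X\Tr S_\varepsilon}.
\]
Letting $\varepsilon\to0$ gives \eqref{eq:main}, and Lemma \ref{lem:hyper}
gives \eqref{eq:rcs}.
\end{proof}

\section{Local rigidity of nets}
\label{sec:local}

In the rest of the paper, $\Gamma$ is a net. Every corner has angle less than
$\pi$. Otherwise the edge directions at its vertex would lie in a closed
half-plane, and balancing would leave room for only two of them. By the
Gauss-Bonnet theorem, every cell is therefore a disc. In particular, $\Gamma$
is connected.

Integration by parts shows that $\ker\E$ is the finite-dimensional space of
continuous functions on $\Gamma$ that satisfy $f''+f=0$ on each edge, together
with the Kirchhoff condition $\sum_iw_i\partial_{u_i}f=0$ at each vertex. Here
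$u_i$ are the outgoing unit tangent vectors and $w_i$ are their weights.

Let $f\in\ker\E$, and let $\gamma$ be a corner at the vertex $v$ with sides
$u_1,u_2$. Define $G_\gamma\in T_vX$ by
$\langle G_\gamma,u_i\rangle=\partial_{u_i}f$ for $i=1,2$, and set
\[
 P_\gamma:=|G_\gamma|^2+f(v)^2,\qquad m(f):=\max_\gamma P_\gamma.
\]
Note that $\sqrt m$ is a norm on $\ker\E$. We call $\gamma$ \emph{pierced} if
$G_\gamma$ or $-G_\gamma$ lies in the open sector $\gamma$.

\subsection{Cells}

\begin{lem}
\label{lem:cell}
Let $f\in\ker\E$. On every cell $C$ there is a unique solution $F\in C^1(C)$
of $\Delta F+2F=0$ with boundary values $f$. Suppose that
$P:=|\nabla F|^2+F^2$ attains its maximum over $C$ at a point that is not a
pierced corner. Then $P$ is constant, $\nabla^2F+Fg=0$, and $C$ is round unless
$F\equiv0$.
\end{lem}

\begin{proof}
We first prove the second assertion for any solution $F$, using the regularity
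recalled in section \ref{sec:ell}. As $A:=\nabla^2F+Fg$ is traceless, Lemma
\ref{lem:id} gives
\begin{equation}
\label{eq:sub}
 \tfrac12\Delta P=|A|^2+(K-1)|\nabla F|^2\ge0.
\end{equation}
If $P$ is constant, both terms vanish. If moreover $F\not\equiv0$, the critical
points of $F$ are nondegenerate and hence isolated, so $K\equiv1$. It thus
suffices to show that $P$ is constant. We may assume $\max P=1$. If the maximum
is attained in the interior, the strong maximum principle applies.

\textbf{Step 1}. Suppose the maximum is attained at a point $x$ of an open
side, with unit tangent $t$ and unit normal $n$. As the side is geodesic,
$A(t,t)=f''+f=0$ along it, and hence also $A(n,n)=0$. Thus
\[
 \partial_nP=2A(t,n)\,\partial_tF,\qquad A(t,n)=\partial_t(\partial_nF).
\]
Along the side, $P=f^2+(f')^2+(\partial_nF)^2$, and $f^2+(f')^2$ is constant.
Therefore $|\partial_nF|$ is maximal on the side at $x$, which implies
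$A(t,n)=0$ at $x$. Thus $\partial_nP(x)=0$, and $P$ is constant by Hopf's
lemma.

\textbf{Step 2}. Suppose the maximum is attained at a corner $\gamma$ that is
not pierced, with vertex $v$. Note that $\nabla F=G_\gamma$ at this corner. If
$G_\gamma$ is a multiple of the direction of one of the sides, then
$f^2+(f')^2=1$ on that side, and Step 1 applies.

Otherwise $|f(v)|<1$, and both sides of $\gamma$ lie strictly on the same side
of the line $\mathbb{R}G_\gamma$. Place a corner of the same angle at a point
$\bar v\in S^2$, and let $\ell$ be the linear function with value $f(v)$ and
gradient $G_\gamma$ at $\bar v$. Then $\ell$ has norm one, and agrees with $f$
along both sides when these are parametrized by arclength. The function
$\arccos\ell$ is the distance to a point of $S^2$. Its gradient line through
$\bar v$ is transverse to both sides of the corner and does not separate them.
Thus nearby gradient lines cross the two sides at points $\bar x,\bar y$ that
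are arbitrarily close to $\bar v$. For the corresponding points
$x,y\in\partial C$, Toponogov's comparison theorem yields
\[
 |\arccos F(x)-\arccos F(y)|=d(\bar x,\bar y)\ge d(x,y).
\]
As the corner is convex, the short geodesic from $x$ to $y$ runs through the
interior of $C$. On this geodesic $|\nabla\arccos F|\le1$, with equality only
where $P=1$. The last display therefore forces $P=1$ on it. Thus the maximum is
attained in the interior, and $P$ is constant.

\textbf{Step 3}. We have shown in particular that $P$ always attains its
maximum at a corner. For zero boundary values, $P$ vanishes at all corners, so
$F\equiv0$. This proves uniqueness, and existence follows from the Fredholm
alternative.
\end{proof}

\subsection{Vertices}

\begin{lem}
\label{lem:vertex}
Let $f\in\ker\E$, and let $\gamma$ be a corner at $v$ with $P_\gamma=m(f)$.
Suppose that $G_\gamma\ne0$, and that $G_\gamma$ or $-G_\gamma$ lies in the
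closed sector $\gamma$. Then $G_{\gamma'}=G_\gamma$ for every corner $\gamma'$
at $v$.
\end{lem}

\begin{proof}
Changing the sign of $f$ if needed, we may write $G_\gamma=Lu$ with $L>0$ and
$u$ a unit vector in the closed sector. Let $D$ be the continuous function on
$T_vX$ that equals $\langle G_{\gamma'},\cdot\,\rangle$ on each sector
$\gamma'$. As $|G_{\gamma'}|\le L$, this function is $L$-Lipschitz. Thus for
every $z\in T_vX$,
\[
 D(z)\ge\lim_{s\to\infty}\{D(su)-L|z-su|\}=\langle G_\gamma,z\rangle.
\]
On the other hand, the Kirchhoff and balancing conditions give
\[
 \sum_iw_i\{D(u_i)-\langle G_\gamma,u_i\rangle\}=0.
\]
Hence $D(u_i)=\langle G_\gamma,u_i\rangle$ for all $i$, which is the claim.
\end{proof}

\section{The extremals for nets}
\label{sec:nets}

\subsection{Spindles and hinges}

We begin with the easy half of Theorem \ref{thm:nets}.

\begin{lem}
\label{lem:easy}
Spindle functions and hinge functions lie in $\ker\E$. Moreover, for a hinge
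with tips $p,q$, the vector $a_p$ lies in the open sector of the tip $p$, and
$p\times a_p=-q\times a_q\ne0$.
\end{lem}

\begin{proof}
A solution of $\nabla^2F+Fg=0$ satisfies $F''+F=0$ along geodesics. If it is
defined on all edges at a vertex, then
$\sum_iw_i\partial_{u_i}F=\langle\nabla F,\sum_iw_iu_i\rangle=0$. This settles
the case of spindle functions.

Let $Y$ be a hinge. The vector $a_p$ is a positive combination of directions in
a closed sector of angle less than $\pi$, including both its sides, so it lies
in the open sector. The vector $x\times x'$ is constant along each unit speed
geodesic of $S^2$. Therefore the sum of $v\times\sum_iw_iu_i$ over all vertices
$v$ of $Y$ is zero, where the inner sum runs over the edges of $Y$ at $v$. At a
vertex other than a tip, these are all the edges of $\Gamma$ at that vertex, so
the inner sum vanishes. Hence $\nu:=p\times a_p=-q\times a_q$.

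The function $\langle\nu,\cdot\,\rangle$ satisfies the Kirchhoff condition at
the vertices of $Y$ other than the tips, as above. At the tips it vanishes, and
$\langle\nu,a_p\rangle=\langle\nu,a_q\rangle=0$. Its extension by zero is
therefore continuous and satisfies the Kirchhoff condition everywhere.
\end{proof}

\subsection{The maximal set}

In this subsection we fix $f\in\ker\E$ with $m(f)=1$, and define $F,P$ on each
cell by Lemma \ref{lem:cell}. Then $P\le1$ on every cell. Call a cell
\emph{full} if $P\equiv1$ on it. Call a vertex \emph{regular} if all its
corners have the same vector $G_\gamma$ and satisfy $P_\gamma=1$. Lemmas
\ref{lem:cell} and \ref{lem:vertex} give the following dichotomy for any corner
$\gamma$ with $P_\gamma=1$:
\begin{equation}
\label{eq:dich}
\begin{aligned}
 &\text{if $\gamma$ is pierced, then its vertex is regular;}\\
 &\text{if $\gamma$ is not pierced, then its cell is full.}
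\end{aligned}
\end{equation}
A regular vertex has at least three corners, of which at most two are pierced.
Thus full cells exist.

A full cell is round and satisfies $\nabla^2F+Fg=0$, so the normal derivative
of $F$ is constant along each of its sides. Call an edge \emph{inner} if the
cells on both of its sides are full and $\nabla F$ is continuous across it. It
suffices to check this continuity at one endpoint. Glue the full cells along
the inner edges, and let $Y$ be a connected component of the result. Then $Y$
is a compact surface of curvature one with piecewise geodesic boundary. In any
isometric chart with values in $S^2$, the function $F$ is linear of norm one.

\begin{prop}
\label{prop:alt}
One of the following holds.
\begin{enumerate}[1.]
\item $f$ is a spindle function.
\item $Y$ is a hinge, and at each tip neither $\nabla F$ nor $-\nabla F$ lies
in the closed sector of $Y$.
\end{enumerate}
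\end{prop}

\begin{proof}
\textbf{Step 1}. The normal derivative of $F$ is nonzero on every side of
$\partial Y$. Otherwise $f^2+(f')^2=1$ on that edge. Then $P=1$ on this edge
also in the cell on its other side, which is therefore full and has vanishing
normal derivative. The edge would thus be inner.

\textbf{Step 2}. Consider a boundary vertex $v$ of $Y$, and let $G$ be the
value there of $\nabla F$. By Step 1, $G$ is nonzero and is not parallel to
either of the two boundary edges. If the sector of $Y$ at $v$ contains neither
$G$ nor $-G$, we call $v$ a tip. Its angle is then less than $\pi$, and
$\nabla F$ points into $Y$ along one of the two boundary edges and out of $Y$
along the other.

Suppose instead that the sector contains one of $\pm G$. Then $v$ is regular by
Lemma \ref{lem:vertex}. Consider the corner that lies across either of the two
boundary edges. Its cell is not full, as otherwise that edge would be inner. By
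\eqref{eq:dich}, this corner is pierced, so it contains the other one of
$\pm G$. The corners across the two boundary edges therefore coincide. Thus $Y$
covers all the corners at $v$ but one, and $\nabla F$ points either into $Y$
along both boundary edges, or out of $Y$ along both.

\textbf{Step 3}. Round off the boundary vertices of $Y$. By Step 2, this can be
done so that $\nabla F$ is transverse to the boundary except at one point near
each tip, where a gradient line touches $Y$ from the outside. The zeros of
$\nabla F$ are interior nondegenerate maxima or minima, and have index one. The
Poincar\'e-Hopf formula for surfaces with boundary \cite{Mor29} states that the
Euler characteristic equals the sum of the indices, plus half the difference
between the numbers of exterior and interior tangencies. Hence
\begin{equation}
\label{eq:ph}
 \chi(Y)=\#\{\text{zeros of }\nabla F\}+\tfrac12\,\#\{\text{tips}\}.
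\end{equation}

\textbf{Step 4}. Suppose there are no tips. By Step 2, every edge of $\Gamma$
that meets a vertex of $Y$ is an edge of $Y$. As $\Gamma$ is connected, $Y$ is
a subsurface of $X$ that contains $\Gamma$. Again by Step 2, each boundary
circle of $Y$, seen from the outside, is the boundary of a single cell. As
$\chi(Y)\ge0$ by \eqref{eq:ph}, there are at most two such circles. Thus $f$ is
a spindle function.

\textbf{Step 5}. Suppose there is a tip. As $Y$ has nonempty boundary,
\eqref{eq:ph} shows that $Y$ is a disc with exactly two tips. It remains to
check that no edge occurs twice in $\partial Y$. Such an edge has full cells on
both sides, so by Step 2 all endpoints of its two copies are tips. These two
copies then make up $\partial Y$, so that $Y$ comprises all the cells. But then
at most two tips would fill the entire angle $2\pi$ at a vertex, which is
impossible.
\end{proof}

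In the second alternative, we can make the maximal set smaller.

\begin{lem}
\label{lem:descent}
Suppose that alternative $2$ of Proposition \ref{prop:alt} holds. Then there is
a multiple $h$ of the hinge function of $Y$ such that for all small $t>0$, we
have $m(f-th)\le1$, and $f-th$ has fewer corners with $P_\gamma=1$ than $f$.
\end{lem}

\begin{proof}
In the development of $Y$, write $F=\langle\ell,\cdot\,\rangle$ with
$|\ell|=1$. The tangential part of $\ell$ at $p$ is $\nabla F(p)$, which is not
parallel to $a_p$. We may therefore choose the sign of $\nu=\pm p\times a_p$ so
that $\langle\nu,\ell\rangle>0$. Let $h$ equal $\langle\nu,\cdot\,\rangle$ on
the edges of $Y$ and zero elsewhere, and denote by $P_\gamma(t)$ the corner
values of $f-th$.

For the corners of $Y$, and for all corners at vertices of $Y$ other than the
tips, we have $P_\gamma(0)=1$ and $P_\gamma(t)=|\ell-t\nu|^2<1$ for small
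$t>0$. As $h$ vanishes at the tips, the only other corners that are affected
are those that lie across a boundary edge of $Y$ at a tip. It suffices to show
that $P_\gamma'(0)<0$ for each such corner $\gamma$ with $P_\gamma(0)=1$.

Let $u_1,u_2$ be the sides of $\gamma$, and write
$G_\gamma=\alpha_1u_1+\alpha_2u_2$. Then
\begin{equation}
\label{eq:der}
 P_\gamma'(0)=-2\{\alpha_1\partial_{u_1}h+\alpha_2\partial_{u_2}h\}.
\end{equation}
If $u_i$ is not a side of a tip, then $\partial_{u_i}h=0$. It is thus enough to
prove that $\alpha_1\partial_{u_1}h>0$ when $u_1$ is a side of a tip, say of
$p$. (By Lemma \ref{lem:easy}, the two tips play the same role.) Let
$G=\nabla F(p)$. Choose orthonormal coordinates in the tangent plane so that
$u_1=(1,0)$, the corner $\gamma$ lies in the upper half-plane, and the tip
consists of the directions $(\cos\psi,-\sin\psi)$ with $0\le\psi\le\beta<\pi$.
Write $G=(G_1,G_2)$ and $\sigma:=\sgn G_2\ne0$.

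We first show that $\sgn\partial_{u_1}h=\sigma$. The vector $a_p$ corresponds
to some $\psi_0\in(0,\beta)$, and $\nu$ is tangent at $p$ and orthogonal to
$a_p$. Thus $\nu=c\,(\sin\psi_0,\cos\psi_0)$ and
\[
 0<\langle\nu,\ell\rangle=c\,(G_1\sin\psi_0+G_2\cos\psi_0).
\]
The function $G_1\sin\psi+G_2\cos\psi$ does not vanish on $[0,\beta]$, as $G$
is parallel to no direction in the tip. It therefore has sign $\sigma$ there.
So do $c$ and $\partial_{u_1}h=c\sin\psi_0$.

We now show that $\sgn\alpha_1=\sigma$. As $G_\gamma$ and $G$ have the same
length and the same first coordinate, $G_\gamma=(G_1,\pm G_2)$. If $\gamma$ is
pierced, then $\alpha_1\alpha_2>0$, and $G_\gamma=G$ by \eqref{eq:dich}. Thus
$\sgn\alpha_1=\sgn\alpha_2=\sigma$. If $\gamma$ is not pierced, then
$\alpha_1\alpha_2\le0$, and its cell is full by \eqref{eq:dich}. As the edge in
direction $u_1$ is not inner, we have $G_\gamma=(G_1,-G_2)$, so
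$\sgn\alpha_2=-\sigma$. Moreover $\alpha_1\ne0$, as otherwise Lemma
\ref{lem:vertex} would give $G_\gamma=G$. Thus again $\sgn\alpha_1=\sigma$, and
\eqref{eq:der} is negative.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nets}}

Let $H$ be the span of the hinge functions. By Lemma \ref{lem:easy}, the sum of
a spindle function and an element of $H$ lies in $\ker\E$.

Conversely, let $f_0\in\ker\E$. As $\sqrt m$ is a norm on a finite-dimensional
space, $m$ attains its minimum on $f_0+H$. Among the minimizers, choose $f$ so
that the number of corners with $P_\gamma=m(f)$ is as small as possible. If
$f=0$, we are done. Otherwise, we may rescale $f_0$ and $f$ so that $m(f)=1$.
Alternative $2$ of Proposition \ref{prop:alt} would contradict the choice of
$f$ by Lemma \ref{lem:descent}. Thus $f$ is a spindle function, and
$f_0\in f+H$. \qed

\end{document}
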